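\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\bx}{{\bf x}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\KL}{\mathrm{KL}}

\title{A coupling dichotomy for samples from exchangeable coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The known laws of large numbers for samples from a regular $\Xi$-coalescent with neutral mutations involve $\Xi$ only through one function $\psi$.
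This article studies the law of the entire sample.
A dichotomy is proved for any two $\Xi$-coalescents of which at least one has a Kingman component.
If an explicit integral comparing their functions $\psi$ converges, the two infinite samples can be coupled so that almost surely they differ by finitely many mutations, and with positive probability they are identical.
If it diverges, the laws of their allelic partitions are mutually singular.
This couples each such $\Xi$-coalescent with the $\La$-coalescent that has the same $\psi$, and it characterizes the $\Xi$-coalescents whose rare alleles follow the Ewens sampling formula.
The same method determines the total variation distance from the Ewens formula up to constant factors, uniformly over all $\Xi$ and all sample sizes, and gives a corresponding result for arbitrary Cannings models.
No regularity condition is needed.
\end{abstract}

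\section{Introduction}

The sampling formula of Ewens \cite{ewens} is the exact law of the allelic partition of a sample whose genealogy is Kingman's coalescent \cite{kingman}.
Large families, selective sweeps and bottlenecks lead to more general genealogies.
In the $\La$-coalescents \cite{pitman,sagitov} many lineages can merge at once, and in the $\Xi$-coalescents \cite{ms,schw} several such mergers can be simultaneous.
For these models the sampling distribution is in general known only through a recursion \cite{moehle06}, and the theory has turned to large samples.

Limic \cite{limic} considered $\Xi$-coalescents that come down from infinity and satisfy a regularity condition from \cite{limicspeed}.
She proved that, with mutation rate $\theta/2$, the numbers of alleles and of segregating sites in a sample of size $n$ are both asymptotic to $(\theta/2)\int_1^n q\,dq/\psi(q)$, where $\psi$ is the function (\ref{Epsi}) below.
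Related results for $\La$-coalescents are due to Berestycki, Berestycki and Limic \cite{bbl} and to Diehl and Kersting \cite{dk}.
It was also observed in \cite{limic} that every $\Xi$-coalescent shares its function $\psi$ with a $\La$-coalescent.
Whether the two can be connected by a coupling was left open there, as was a general approach to error terms.

Behind both questions lies another: how much of the sampling distribution is determined by $\psi$?
The results just cited describe a few statistics to first order, and do not tell whether a finer statistic would reveal more about $\Xi$.
Koskela, Jenkins and Span\`o \cite{kjs} showed that one sample cannot identify $\La$ when there are finitely many alleles.
With infinitely many sites, however, the number of observed mutations grows without bound.

Theorem \ref{Tdich} answers the question for all coalescents with a Kingman component.
Two of them can be told apart from an infinite sample precisely when the difference of their functions $\psi(q)/(\theta q^2)$ is not square integrable with respect to $dq/q$.
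Otherwise the two samples can be made to agree in all but finitely many mutations.
In particular, simultaneous mergers cannot be detected with certainty in this class.
Theorem \ref{Tunif} is the quantitative counterpart.
It applies to every $\Xi$, and gives matching upper and lower bounds on the error in the Ewens formula.
Theorem \ref{Tcann} carries these bounds over to finite populations with arbitrary offspring laws.

The closest quantitative work concerns finite populations.
M\"ohle \cite{moehle00} obtained rates of convergence of Cannings genealogies to Kingman's coalescent for a fixed sample size.
For the Wright--Fisher model of size $N$, Melfi and Viswanath showed that all mergers are single and binary with high probability when $n\le N^{1/3-\eps}$ \cite{mv1}, and computed the first correction to the mean frequency spectrum \cite{mv2}.
Gan and Ross \cite{gr} bounded the total variation distance from the Ewens formula in that model.
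Their bound is small when $n\ll N^{1/6}(\log N)^{-1/2}$, and they point out an obstacle to treating general Cannings models.

In the situations studied here the genealogies themselves are typically far apart in total variation, so a proof must exploit what the mutations fail to reveal.
We compare generators, as is done in Stein's method (see \cite{gr}), against a binary coalescent whose rates are determined by $\psi$.
The main step identifies a P\'olya urn inside the mutation-free part of the binary tree, and shows that this urn smooths out multiple and simultaneous mergers.

We write $[n]=\{1,\ldots,n\}$ and $(x)_j=x(x-1)\cdots(x-j+1)$.
The total mass of $|\mu|$ is $\|\mu\|$, so that $\dtv(\mu,\mu')=\|\mu-\mu'\|/2$, and $\KL$ denotes relative entropy.
The positive constants $c,C$ may change from line to line, and depend only on $\theta$ unless stated otherwise.
The relation $f\asymp g$ means $cg\le f\le Cg$.

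Section \ref{Sdef} describes the models, Section \ref{Sres} states the results and some consequences, and Section \ref{Sarg} contains the proofs.

\section{Definitions and preliminaries}
\label{Sdef}

\subsection{The model}

A \emph{merger mechanism} of size $n\ge3$ is a finite, permutation invariant measure $Q_n$ on the partitions of $[n]$ with fewer than $n$ blocks.
For $b\le n$ let $Q_b$ be its image under restriction to $[b]$, with the partition into singletons discarded.
We normalize so that $Q_2$ has mass $1$.

In the \emph{continuous-time model}, $b$ lineages merge according to $\pi$ at rate $Q_b(\pi)$, and each lineage mutates at rate $\theta/2>0$.
In the \emph{generation model with step $h$}, each lineage receives a Poisson number of mutations with mean $\theta h/2$ in each generation, and then the lineages merge according to $\pi$ with probability $hQ_b(\pi)$.

A mutation is recorded as the set of sampled individuals that carry it, and mutations carried by the whole sample are discarded.
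The resulting multiset $\MM_n$ of subsets of $[n]$ is the complete infinite sites data.
Two individuals belong to the same block of the \emph{allelic partition} $\Al_n$ if they carry the same mutations.
For $m\le n$, let $K_m$ be the number of blocks of $\Al_n$ that meet $[m]$.
Any two mutations are nested or disjoint.
It follows that adding one mutation splits at most one block, and so changes each $K_m$ by at most one.

There are two families of examples.
Let $\Xi$ be a probability measure on $\Delta=\{\bx: x_1\ge x_2\ge\cdots\ge0,\ \sum_i x_i\le1\}$, and let $\kappa=\Xi(\{0\})$.
In the \emph{$\Xi$-coalescent} each pair of lineages merges at rate $\kappa$; this is the Kingman component.
In addition, events of type $\bx\ne0$ occur at rate $\Xi(d\bx)/\sum_i x_i^2$.
At such an event each lineage independently takes color $i$ with probability $x_i$, or else no color, and lineages of the same color merge.
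Define the probability measure $\La$ on $[0,1]$ and the function $\psi$ by
\begin{equation}
\label{Epsi}
\La=\kappa\delta_0+\int_{\Delta\setminus\{0\}}\frac{\sum_i x_i^2\,\delta_{x_i}}{\sum_i x_i^2}\,\Xi(d\bx),
\qquad
\psi(q)=\int_{[0,1]}\frac{e^{-qy}-1+qy}{y^2}\,\La(dy).
\end{equation}
This $\psi$ is the function of \cite{limic}, and the $\La$-coalescent is the model with the same $\psi$ and no simultaneous mergers.
Note that $2\psi(q)/q^2$ decreases from $1$ to $\kappa$.

The samples are consistent in $n$ and define a partition $\Al_\infty$ of $\N$.
If $\kappa>0$, the coalescent comes down from infinity \cite{schw}.
We then let $\MM_\infty$ be the multiset of subsets of $\N$ given by the mutations that arose after the common ancestor.
Each of these sets has a positive asymptotic frequency.
Only finitely many of them meet a given $[l]$, or have frequency above a given $x>0$.
We encode $\MM_\infty$ by its traces on $[l]$, $l\ge1$.

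In a \emph{Cannings model} of size $N$, the offspring numbers $\nu_1,\ldots,\nu_N$ are exchangeable with sum $N$, and the vectors of different generations are i.i.d.
Assume that $c_N=\E(\nu_1)_2/(N-1)>0$.
A sample of $n\le N$ distinct individuals follows a generation model with $h=c_N$.

\subsection{Rate functions and a binary model}

For a partition $\pi$ of $[b]$, let $k$ be its number of blocks and $R=b-k$.
Let $B_r$ be the number of blocks of size $r$, put $B=\sum_{r\ge2}B_r$ and $T=\sum_{r\ge3}rB_r$, and let $H=\sum_r\binom r2B_r$ be the number of merging pairs.
Thus $\int H\,dQ_b=\binom b2$.

The restriction of $Q_n$ to the event that $1$ and $2$ share a block is a probability measure.
Under it, let $Z_b$ be the number of elements of $\{3,\ldots,b\}$ in that block.
Define
\[
a_j=\P(Z_{j+2}\ge1),\qquad D_n^2=\sum_{j=1}^{n-2}\frac{a_j^2}{j},\qquad
\gamma_b=\int R\,dQ_b=\binom b2(1-\delta_b).
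\]
So $a_j$ is the chance that a merging pair is joined by at least one of $j$ other lineages.
By exchangeability, $(a_j)$ is nondecreasing and concave, with $a_0=0$.
Since $R$ counts the elements that share a block with a smaller element,
$\gamma_b=\sum_{j=1}^{b-1}\sum_{i=0}^{j-1}(1-a_i)$.
Consequently $(\delta_b)$ is nondecreasing, and
\begin{equation}
\label{Ebasic}
\tfrac13a_{b-2}\le\delta_b\le a_{b-2},\qquad a_{n-2}\le\sqrt2\,D_n,\qquad D_{m+1}\le3D_m\quad(3\le m<n).
\end{equation}
For a $\Xi$-coalescent, $Z_b$ is binomial $(b-2,y)$ with $y$ drawn from $\La$.
Hence $\gamma_b\ge\kappa\binom b2$, $|\gamma_b-\psi(b)|\le b/2$, and
\begin{equation}
\label{EDpsi}
a_j\asymp\int(1\wedge jy)\,\La(dy)\asymp1-\frac{2\psi(j)}{j^2},\qquad
D_n^2\asymp\int_1^n\Big(1-\frac{2\psi(q)}{q^2}\Big)^2\frac{dq}q .
\end{equation}
For a Cannings model, let $\P(\nu^*=i)$ be proportional to $(i)_2\P(\nu_1=i)$.
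Then
\[
a_j=1-\E\frac{(N-\nu^*)_j}{(N-2)_j}\asymp\E\Big[1\wedge\frac{j(\nu^*-2)}N\Big].
\]

Let $\mu_n$ be the law of $\MM_n$ in the continuous-time model.
In the \emph{binary model}, a uniformly chosen pair among $b$ lineages merges at total rate $\gamma_b$, and mutations arrive as before.
Its law of $\MM_n$ is denoted by $\rho_n$.
For a $\Xi$-coalescent, $\rho_n$ depends on $\Xi$ only through $\psi$, since $\psi$ determines $\La$.

The binary model can be built from the root, one \emph{level} $j=2,\ldots,n$ at a time.
First split a uniformly chosen lineage, so that there are $j$ lineages.
Then place $G_j$ mutations on independent uniformly chosen lineages.
The $G_j$ are independent and geometric on $\{0,1,\ldots\}$, with means
\[
r_j=\frac{\theta j}{2\gamma_j}=\frac{\theta}{(j-1)(1-\delta_j)} .
\]
At the end, label the leaves uniformly.
Kingman's coalescent is the case $\delta_j\equiv0$.

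Let $V_{r,r'}$ be the number of ordered pairs of distinct blocks of $\pi$ with sizes $r$ and $r'$.
We say that the mechanism satisfies $(S_\eps)$ if, for all $b\le n$, all $r,r'\in\{2,3\}$ and all functions $F$ with $0\le F(k)\le1/k$,
\[
r!\,r'!\int V_{r,r'}F(k)\,dQ_b\le(r+r'-1)!\int V_{r+r'-1,1}F(k)\,dQ_b+\eps b^3 .
\]
Lemma \ref{Lswitch} shows that every $\Xi$-coalescent satisfies $(S_0)$.
Taking $F(k)=1/k$ gives
\begin{equation}
\label{Edouble}
\int B_2(B_2-1)\,dQ_b\le\frac32\,b\int B_3\,dQ_b+\eps b^4 .
\end{equation}

\section{Main results}
\label{Sres}

\begin{theorem}
\label{Tdich}
Consider two coalescents with parameters $(\Xi_1,\theta_1)$ and $(\Xi_2,\theta_2)$, where $\kappa_1>0$, and let
\[
I=\int_1^\infty\Big(\frac{\psi_1(q)}{\theta_1q^2}-\frac{\psi_2(q)}{\theta_2q^2}\Big)^2\frac{dq}{q}.
\]
(i) If $I<\infty$, then $\kappa_2>0$, and $\MM^1_\infty$ and $\MM^2_\infty$ can be coupled so that almost surely they differ by finitely many mutations, and with positive probability they are equal.

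\noindent
(ii) If $I=\infty$, then the laws of $\Al^1_\infty$ and $\Al^2_\infty$ are mutually singular, and under every coupling $\sup_n|K^1_n-K^2_n|=\infty$ almost surely.
\end{theorem}

\begin{coro}
\label{Cdich}
(a) If $\kappa>0$, the coupling in (i) exists for the $\Xi$-coalescent and the $\La$-coalescent of (\ref{Epsi}), with the same $\theta$.

\noindent
(b) Let $\Xi$ be arbitrary.
The coupling in (i) exists for $(\Xi,\theta)$ and Kingman's coalescent with parameter $\theta'$ if and only if
\begin{equation}
\label{Ecrit}
\kappa>0,\qquad\theta'=\theta/\kappa,\qquad\int_0^1\La((0,x])^2\,\frac{dx}x<\infty .
\end{equation}
Otherwise the law of $\Al_\infty$ is singular with respect to the Ewens law with parameter $\theta'$.
\end{coro}

The next results are uniform in the model.
Let $\tau_n$ be the total variation distance between the law of $\Al_n$ and the Ewens law with parameter $\theta$.
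Let $\bar\tau_n\ge\tau_n$ be the distance between the law of $\MM_n$ and its law under Kingman's coalescent with the same $\theta$.

\begin{theorem}
\label{Tunif}
For every $\Xi$-coalescent and every $n\ge3$,
\[
c\,(D_n\wedge1)\le\tau_n\le\bar\tau_n\le CD_n,
\]
where the order of $D_n$ is given by (\ref{EDpsi}).
Moreover, for two coalescents with the same $\psi$ and $\theta$, the laws of $\MM_n$ are within total variation distance $Ca_{n-2}$.
\end{theorem}

\begin{theorem}
\label{Tcann}
For every Cannings model and $3\le n\le N$,
\[
c\,(D_n\wedge1)-C\Big(\frac nN+c_N\Big)\le\tau_n\le\bar\tau_n\le C\Big(D_n+\frac nN\Big).
\]
In particular, if $c_N\to0$ and $n=o(N)$, then each of $\tau_n\to0$ and $\bar\tau_n\to0$ is equivalent to $D_n\to0$.
\end{theorem}

All three theorems rest on the following comparison.
For $1\le m\le n$, let $\mu_n^{(m)}$ be the law of $\MM_n$ when the genealogy follows the continuous-time model until it has at most $m$ lineages, and the binary model from then on.
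Thus $\mu_n^{(1)}=\mu_n$.

\begin{proposition}
\label{Pcomp}
Assume $(S_\eps)$ and $\delta_n\le1-\eta$ for some $\eta>0$, and put $Y_n=Z_n/(n-2)$.
Then, with $C$ depending only on $\theta$ and $\eta$,
\[
\|\mu_n^{(m)}-\rho_n\|\le C\,\E\big[1\wedge(mY_n)^{-1/2};\,Y_n>0\big]+Cn\eps .
\]
In particular $\|\mu_n-\rho_n\|\le C(a_{n-2}+n\eps)$.
\end{proposition}

\subsection{Consequences, extensions, and further comments}

In case (i) of Theorem \ref{Tdich}, the two allelic partitions share all but finitely many blocks, and $\sup_n|K_n^1-K_n^2|<\infty$.
No sequence of tests can separate the two models with both error probabilities tending to zero.
Under (\ref{Ecrit}), for instance, the classical central limit theorem and law of the iterated logarithm for $K_n$ hold with parameter $\theta/\kappa$.

The integral in (\ref{Ecrit}) converges if $\La((0,x])=O(|\log x|^{-p})$ for some $p>1/2$, and diverges if $\La((0,x])\ge c|\log x|^{-1/2}$ near $0$.
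So the relation $\psi_1\sim\psi_2$, which is enough for the first order results of \cite{limic} to agree, is not enough for a coupling.

For the Beta$(2-\alpha,\alpha)$-coalescent with $1\le\alpha<2$ one has $a_j\asymp1\wedge(2-\alpha)\log(j+1)$.
Theorem \ref{Tunif} then gives
\[
\tau_n\asymp\bar\tau_n\asymp1\wedge(2-\alpha)(\log n)^{3/2},
\]
uniformly in $\alpha$ and $n$.

For Cannings models, $a_1\to0$ is the classical criterion for convergence to Kingman's coalescent at fixed $n$ \cite{moehle00,ms}.
Theorem \ref{Tcann} is its version for growing samples.
Suppose for example that, uniformly in $N$, $\P(\nu_1=i)\le Ci^{-1-\alpha}$ for all $i\ge1$ and $\P(\nu_1=i)\ge ci^{-1-\alpha}$ for $1\le i\le N/2$.
If $2<\alpha<3$, then $D_n\asymp(n/N)^{\alpha-2}$.
If $\alpha=2$, then $D_n\asymp(\log n)^{3/2}/\log N$.
In this last case the limiting genealogy is Kingman's, yet the Ewens formula holds in total variation only when $\log n=o((\log N)^{2/3})$.

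\begin{remark}
Suppose that each mutation changes the type according to a fixed Markov kernel, and that the common ancestor has a stationary type.
The types of the sample are then obtained from $\MM_n$ by a randomization that does not involve the genealogy.
Hence the upper bounds in Theorems \ref{Tunif} and \ref{Tcann} also hold for finite sites and parent dependent mutation models.
\hfill$\Diamond$
\end{remark}

\begin{remark}
Two questions are not settled here.
Theorem \ref{Tdich} says nothing about two coalescents that both lack a Kingman component, so the coupling question of \cite{limic} is answered for infinite samples only when $\kappa>0$.
Also, case (i) has the form of Kakutani's criterion for product measures \cite{kakutani}, but we do not prove that the two laws are mutually absolutely continuous.
\hfill$\Diamond$
\end{remark}

\section{The arguments}
\label{Sarg}

\subsection{Two estimates for P\'olya urns}

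For a sequence $\la=(\la_1,\ldots,\la_k)$ of positive integers, $k\ge2$, with $B_2$ entries equal to $2$, put
\[
e(\la)=\frac1k\sum_{i:\la_i\ge3}\la_i^{3/2}+\frac{B_2(B_2-1)}{k(k-1)} .
\]
If $\la'$ consists of $m\ge2$ entries drawn uniformly without replacement, then $\E e(\la')=e(\la)$.

Start a P\'olya urn with one red and $w\ge1$ black balls, and let $s_k$ be the number of red balls when there are $k>w$ balls in all.
For $1\le i\le k-w$,
\begin{equation}
\label{Ehaz}
\P(s_k=i)=\binom{k-1-i}{w-1}\Big/\binom{k-1}{w},\qquad(k-i)\,\P(s_k=i)=w\,\P(s_k\ge i).
\end{equation}
The first lemma compares replacing the $k$ balls by groups of sizes $\la_i$ with letting the urn run on.
Its proof adapts Pek\"oz's form of Stein's method for geometric approximation \cite{pekoz} to sampling without replacement.

\begin{lemma}
\label{Ltwo}
Let $b=\sum_i\la_i$, let $\sigma$ be a uniform permutation of $[k]$ independent of the urn, and let $X=\sum_{i\le s_k}\la_{\sigma(i)}$.
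Then $\dtv(X,s_b)\le Ce(\la)$.
If at least $3k/4$ of the $\la_i$ equal $1$, then $\dtv(X,s_b)\le C(w/k)^{1/4}e(\la)$.
\end{lemma}

\begin{proof}
Fix $g:[b-w]\to[0,1]$ and put $\bar g=g-\E g(s_b)$.
Let $F(t)=-\E[\bar g(s_b)\mid s_b>t]/w$ for $0\le t<b-w$, let $F(b-w)=F(b-w-1)$, and let $f(t)=F(t)-F(t-1)$.
Then $F(0)=0$, and (\ref{Ehaz}) with $b$ in place of $k$ gives
\[
\bar g(t)=(b-t)f(t)-wF(t),\qquad|f(t)|\le\frac1{b-t},\qquad1\le t\le b-w .
\]
Write $s=s_k$, $Y=\sum_{i<s}\la_{\sigma(i)}$, $\alpha=\la_{\sigma(s)}$ and $\beta=\la_{\sigma(s+1)}$, so that $X=Y+\alpha\le b-w$.
Given $s$ and the first $s$ entries, $\beta$ has mean $(b-X)/(k-s)$.
Therefore
\[
\E[(b-X)f(X)]=\E[(k-s)\beta f(Y+\alpha)].
\]
Next, telescope $F(X)$ over the first $s$ entries and use the second identity in (\ref{Ehaz}).
This gives
\[
\E[wF(X)]=\E\Big[(k-s)\sum_{t=1}^\alpha f(Y+t)\Big].
\]
Put $\xi_t(i,y)=(k-i)f(y+t)$.
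Exchanging $\alpha$ and $\beta$ preserves the law of $(s,Y,\alpha,\beta)$, so
\begin{equation}
\label{Estein}
\E\bar g(X)=\frac12\,\E\Big[\beta\xi_\alpha+\alpha\xi_\beta-\sum_{t\le\alpha}\xi_t-\sum_{t\le\beta}\xi_t\Big],\qquad\xi_t=\xi_t(s,Y).
\end{equation}
The bracket vanishes identically when $\alpha+\beta\le3$.
In general its coefficients sum to zero, and their absolute values sum to at most $2(\alpha+\beta)$.
For $t\le\alpha\vee\beta$ we have $b-Y-t\ge k-s$, and hence $|\xi_t|\le1$.
Since
\begin{equation}
\label{Eab}
\E[(\alpha\vee\beta)^{3/2};\,\alpha+\beta\ge4]\le3e(\la),
\end{equation}
the first claim follows.
It implies the second when $w>k/4$.

Now let $w\le k/4$, and condition on $\sigma(s)$ and $\sigma(s+1)$.
This does not change the law of $s$.
Recall that $s-1$ is binomial $(k-w-1,p)$, where $p$ is Beta$(1,w)$.
So the entries that make up $Y$ can be found by choosing $k-w-1$ candidates uniformly among the other $k-2$ entries, and keeping each candidate with probability $p$.
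At least $3k/4-w-1\ge k/4$ candidates equal $1$.
Given everything else, the number of these that are kept is binomial.
The distance between a binomial variable and its unit shift equals its largest atom, so
\[
\dtv\big((s,Y),(s+1,Y+1)\big)\le C\,\E\big[(kp(1-p))^{-1/2}\big]\le C\sqrt{w/k}.
\]
For $t<\alpha\vee\beta$,
\[
\xi_{t+1}(s,Y)=\xi_t(s+1,Y+1)+f(Y+t+1).
\]
Here $|\xi_t(s+1,Y+1)|\le1$ and $|f(Y+t+1)|\le1/(k-s)$.
As $\P(s=i)$ is nonincreasing in $i$, we have $\E[1/(k-s)]\le(1+\log k)/(k-1)$.
Hence $|\E\xi_{t+1}-\E\xi_t|\le C\sqrt{w/k}$ under the conditioning.
The conditional mean of the bracket in (\ref{Estein}) is thus bounded in absolute value by
\[
C(\alpha+\beta)\big(1\wedge(\alpha\vee\beta)\sqrt{w/k}\big)\le C(\alpha\vee\beta)^{3/2}(w/k)^{1/4},
\]
and (\ref{Eab}) completes the proof.
\end{proof}

Next fix $0=w_1<\cdots<w_L<k$, and grow an urn one ball at a time.
When it holds $w_l$ balls, add one ball of the new color $l$.
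At all other times, duplicate a uniformly chosen ball.
Let $n_l$ be the number of balls of color $l$ when the urn holds $k$ balls.

\begin{lemma}
\label{Lmany}
Suppose that at most $2^{-8}k$ entries of $\la$ exceed $1$, and let $b=\sum_i\la_i$.
Assign the entries to the $k$ balls by a uniform bijection, and replace each ball by the assigned number of balls of its color.
The resulting color counts are within total variation distance
$Ce(\la)\sum_l\E n_l^{-1/4}$
of the color counts of the urn run until it holds $b$ balls.
\end{lemma}

\begin{proof}
Let $d(w,\la)$ be the distance in Lemma \ref{Ltwo}.
The count $n_L$ has the law (\ref{Ehaz}) with $w=w_L$.
Given $n_L$, the other counts are those of the urn with colors $1,\ldots,L-1$ run until it holds $k-n_L$ balls.
(This is the familiar neutrality property of such urns; compare \cite{gs}.)

Condition on the collection $\la'$ of entries assigned to the colors below $L$.
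Change the counts of these colors into those of the $(L-1)$-color urn run until it holds $\sum_i\la'_i$ balls.
The cost is the distance in the present lemma for $L-1$ colors and $\la'$.
After this change, the conditional law of the other counts given the final count of color $L$ is the same as in the target urn.
The remaining distance is therefore $d(w_L,\la)$.
By induction, the distance to be bounded is at most
\[
\sum_{l=2}^L\E\,d(w_l,\la^{(l)}),
\]
where $\la^{(l)}$ is the collection assigned to the colors $1,\ldots,l$.
It is a uniform subcollection of size $k_l=n_1+\cdots+n_l$.

We claim that
\begin{equation}
\label{Esub}
\E[d(w_l,\la^{(l)})\mid k_l=m]\le C(w_l/m)^{1/4}e(\la).
\end{equation}
For $m\le8$ this follows from the first bound of Lemma \ref{Ltwo}.
For $m>8$ the second bound applies, unless $\la^{(l)}$ has at least $i=\lceil m/4\rceil$ entries exceeding $1$.
If $\la$ has $B$ such entries, this exception has probability at most
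\[
2^m\frac{(B)_i}{(k)_i}\le2^m\,2^{-8(i-2)}\frac{B(B-1)}{k(k-1)}\le C2^{-m}e(\la).
\]
This proves (\ref{Esub}).

Finally, $k_l$ is the total progeny of the $w_l+1$ balls present just after color $l$ appears.
Their progenies are exchangeable, and one of them is $n_l$.
Convexity of $x^{-1/4}$ gives $\E[((w_l+1)/k_l)^{1/4}]\le\E n_l^{-1/4}$.
\end{proof}

\subsection{Comparison with the binary model}

\begin{lemma}
\label{Lswitch}
Every $\Xi$-coalescent satisfies $(S_0)$.
Every Cannings model with $n\le N/2$ satisfies $(S_\eps)$ with $\eps=C/N$, as well as
\begin{equation}
\label{ET}
1\wedge bh\le30(a_{b-2}+b\eps),\qquad3\le b\le n .
\end{equation}
\end{lemma}

\begin{proof}
Fix a partition of the last $b-r-r'$ elements of $[b]$.
Complete it to a partition $\pi$ of $[b]$ by two blocks of sizes $r,r'$, and to a partition $\pi'$ by two blocks of sizes $r+r'-1,1$.
These have the same $k$.
By exchangeability, the two integrals in $(S_\eps)$, with their factorials, are the sums of $(b)_{r+r'}F(k)Q_b(\pi)$ and $(b)_{r+r'}F(k)Q_b(\pi')$ over the fixed partition.

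At an event of type $\bx$, the probability of $\pi$ is $\sum_{i\ne j}x_i^rx_j^{r'}g_{ij}$, where $g_{ij}=g_{ji}$ is the probability that the remaining elements form the fixed partition and avoid the colors $i,j$.
The probability of $\pi'$ is at least $\sum_{i\ne j}x_i^{r+r'-1}x_jg_{ij}$.
Since $x^ry^{r'}+x^{r'}y^r\le x^{r+r'-1}y+xy^{r+r'-1}$, and the Kingman component does not produce $\pi$, we get $Q_b(\pi)\le Q_b(\pi')$.

In a Cannings model, $hQ_b(\pi)=\E\sum_{i\ne j}(\nu_i)_r(\nu_j)_{r'}g_{ij}/(N)_b$, again with symmetric $g_{ij}\ge0$.
By the rearrangement inequality, this sum does not decrease when $(\nu_i)_r(\nu_j)_{r'}$ is replaced by $\nu_i\nu_j(\nu_i-1)_{r-1}(\nu_i-1)_{r'-1}$.
Now use
\[
(y)_1^2=(y)_2+y,\qquad(y)_2(y)_1=(y)_3+2(y)_2,\qquad(y)_2^2=(y)_4+4(y)_3+2(y)_2 .
\]
The leading term gives $Q_b(\pi')$.
A term of degree lower by $l\in\{1,2\}$ gives at most $CN^{-l}Q_{b-l}(\pi'')$, where $\pi''$ is $\pi'$ with $l$ elements removed from its new large block.
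That block still has at least two elements.
After summation such a term contributes at most $C(b/N)^l\int(BB_1/k)\,dQ_{b-l}\le Cb^3/N$.

For (\ref{ET}), note that the number of siblings of a sampled individual has mean $(N-1)h$, and that $\nu^*-1$ is its size-biased version.
So $\nu^*-1\ge(N-1)h/2$ with probability at least $1/2$.
If $(N-1)h\ge4$, it follows that $a_j\ge(1-e^{-jh/4})/2$.
Otherwise $bh\le8b/N$.
\end{proof}

\noindent
\emph{Proof of Proposition \ref{Pcomp}.}
Constants may depend on $\eta$.
We have $r_j\le C/j$, and $|r_j-r_b|\le C(b-j)/b^2$ for $b/2\le j\le b$, because $0\le\gamma_b-\gamma_j\le b(b-j)$.

\smallskip
\emph{Step 1: the recursion.}
We use three Markov kernels on data.
The kernel $U$ adds a mutation carried by one uniformly chosen individual.
The kernel $S_\pi$ replaces the $k$ individuals by groups with the block sizes of $\pi$, assigned by a uniform bijection, and relabels uniformly.
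The kernel $S$ is the special case in which one individual is duplicated.
Conditioning on the first event back in time gives, for $b>m$,
\[
\int(\mu^{(m)}_kS_\pi-\mu^{(m)}_b)\,dQ_b=\frac{\theta b}2\,\mu^{(m)}_b(\mathrm{Id}-U),
\]
where $\mu_b^{(m)}=\rho_b$ for $b\le m$.
In the binary model it gives
\begin{equation}
\label{Ebin}
\rho_{b-1}S-\rho_b=r_b\,\rho_b(\mathrm{Id}-U).
\end{equation}
Since $r_b\int R\,dQ_b=\theta b/2$, the error made by $\rho$ in the first recursion is
\[
\Gamma_b=\int\big[\rho_kS_\pi-\rho_b-R\,r_b\,\rho_b(\mathrm{Id}-U)\big]\,dQ_b .
\]
Put $d_b=\|\mu_b^{(m)}-\rho_b\|$.
Markov kernels do not increase the norm, so $\|Q_b\|d_b\le\int d_k\,dQ_b+\|\Gamma_b\|$ for $b>m$.
If $b_t$ is the number of lineages at time $t$, started from $n$, induction gives
\begin{equation}
\label{Eduh}
d_n\le\E\int_0^\infty\|\Gamma_{b_t}\|\,\mathbf 1_{\{b_t>m\}}\,dt .
\end{equation}

\smallskip
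\emph{Step 2: an urn inside the binary tree.}
Let $\la$ list the block sizes of $\pi$.
We show that
\begin{equation}
\label{Esmooth}
\|\rho_kS_\pi-\rho_kS^R\|\le Ce(\la)\qquad\text{if }R\le b/300 .
\end{equation}
Build $\rho_k$ from the root.
When lineage $i$ splits to create level $j$, give its children the numbers $i$ and $j$.
Call a lineage \emph{marked} at a given moment if it, or one of its descendants, later receives a mutation.
Let $\mathcal Z$ record $G_2,\ldots,G_k$, which of the steps act on a marked lineage, and on which lineage each of those steps acts.

Working backward from level $k$, one reads off from $\mathcal Z$ the set of marked lineages at every moment.
The histories compatible with $\mathcal Z$ are exactly those in which each unrecorded step splits an arbitrary unmarked lineage.
All these histories are equally likely.
So, given $\mathcal Z$, the unrecorded steps split uniformly chosen unmarked lineages.

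Whenever a step on a marked lineage produces an unmarked one, give the latter a new color, which its descendants inherit.
A step produces at most one new color.
If there are no mutations, the root is given a color.
At the end all $k$ lineages are unmarked.
Hence, given $\mathcal Z$, the unmarked lineages form the urn of Lemma \ref{Lmany}, with $(w_l)$ determined by $\mathcal Z$.
Each mutation is carried by a union of color classes that is determined by $\mathcal Z$.
The data is therefore obtained from $\mathcal Z$ and the color counts by uniform labeling.
The kernel $S_\pi$ performs the replacement in Lemma \ref{Lmany}, and $S^R$ lets the urn run on.
As $B\le R\le2^{-8}k$, that lemma reduces (\ref{Esmooth}) to the unconditional bound
\begin{equation}
\label{Ecolors}
\E\sum_ln_l^{-1/4}\le C .
\end{equation}

Let $s_{j,i}$ be the number of descendants at level $i$ of a given lineage at level $j$.
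It has the law (\ref{Ehaz}) with $w=j-1$.
Thus
\begin{equation}
\label{Edesc}
\P(s_{j,i}=t)\le\frac{j-1}{i-1},\qquad\E s_{j,i}^{-1/2}\le2\sqrt{j/i},\qquad\E(s_{j,i}/i)^2\le\frac2{j^2}.
\end{equation}
The last bound holds because $s_{j,i}(s_{j,i}+1)/(i(i+1))$ is a martingale in $i$.

The root contributes at most $1$ to (\ref{Ecolors}).
Colors founded at a mutation contribute at most $\sum_jr_j\E s_{j,k}^{-1/4}\le C$.
A color founded at the split that creates level $j$ starts from one of the two children, and requires a mutation among the descendants of the other.
Given the splits, the expected number of such mutations is $\sum_{i=j}^kr_is'_{j,i}/i$, where $s'_{j,i}$ counts the descendants of the other child.
By the Cauchy--Schwarz inequality and (\ref{Edesc}), these colors contribute at most
\[
2\sum_{j=2}^k\sum_{i=j}^kr_i\,\E\Big[s_{j,k}^{-1/4}\,\frac{s'_{j,i}}i\Big]\le C\sum_{j=2}^k\frac1j\Big(\frac jk\Big)^{1/4}\Big(1+\log\frac kj\Big)\le C .
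\]
This proves (\ref{Ecolors}).

\smallskip
\emph{Step 3: the cost of one event.}
Put
\[
\chi(\pi)=\frac1b\sum_{r\ge3}r^{3/2}B_r+\frac{B_2(B_2-1)}{b^2}.
\]
Writing $R=B_2+R'$, with $R'\le T$ and $2B_2+R'\le b$, we see that
\begin{equation}
\label{ERR}
R(R-1)\le B_2(B_2-1)+bT\le b^2\chi(\pi).
\end{equation}
We claim that the integrand of $\Gamma_b$ has norm at most $C\chi(\pi)$.
It vanishes for $R=1$, by (\ref{Ebin}).
If $R\ge2$ and $R>b/300$, its norm is at most $C$, while $\chi(\pi)\ge c$ by (\ref{ERR}).

In the remaining case, (\ref{Esmooth}) lets us replace $S_\pi$ by $S^R$ at cost $C\chi(\pi)$.
By (\ref{Ebin}),
\[
\rho_kS^R-\rho_b=\sum_{j=k+1}^br_j\,\rho_j(\mathrm{Id}-U)S^{b-j},\qquad\|\rho_jS^{b-j}-\rho_b\|\le C\frac{b-j}b .
\]
On data of $i$ individuals, $US$ and $SU$ agree unless the new mutation falls on the individual being duplicated or on one of its two copies.
So exchanging them costs at most $C/i$.
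The $j$th term of the sum is therefore within $C(b-j)/b^2$ of $r_b\rho_b(\mathrm{Id}-U)$.
These errors add up to at most $CR(R-1)/b^2$, and (\ref{ERR}) proves the claim.

\smallskip
\emph{Step 4: summation.}
Use (\ref{Edouble}), and count a block of size $r$ through its $\binom r2$ pairs.
This gives
\[
\|\Gamma_b\|\le\frac Cb\int\sum_{r\ge3}r^{3/2}B_r\,dQ_b+C\eps b^2\le Cb\,\E[(1+Z_b)^{-1/2};\,Z_b\ge1]+C\eps b^2 .
\]
In particular $\Gamma_2$ plays no role, since $R=1$ for $b=2$.
For $b\ge3$, given $Z_n=z\ge1$, the variable $Z_b$ is hypergeometric with mean $x=(b-2)Y_n$.
Its conditional mean of $1/(1+Z_b)$ is at most $(n-1)/((z+1)(b-1))\le1/x$.
So the expectation in the last display is at most $\E[x\wedge x^{-1/2}]$.

The process $b_t$ decreases at mean rate $\gamma_{b_t}\ge\eta\binom{b_t}2$.
Hence the expected time it spends in $\{b:2^i\le b-2<2^{i+1}\}$ is at most $C2^{-i}$.
Only ranges with $m/4\le2^i\le n$ occur in (\ref{Eduh}), so
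\[
d_n\le C\,\E\sum_{2^i\ge m/4}(2^iY_n)\wedge(2^iY_n)^{-1/2}+Cn\eps .
\]
The sum vanishes if $Y_n=0$, and is at most $C(1\wedge(mY_n)^{-1/2})$ otherwise.
\qed

\medskip
We need two more facts about the binary model.
If $\mathrm{Geo}(r)$ is the geometric law with mean $r$, then
\begin{equation}
\label{EKL}
\KL(\mathrm{Geo}(r)\,\|\,\mathrm{Geo}(r'))\le\frac{(r-r')^2}{2(r\wedge r')} .
\end{equation}
Indeed, as a function of $r$ the left side vanishes to second order at $r'$, and has second derivative $1/(r(1+r))$.
The second fact says that the allelic partition reveals the $G_j$ up to a bounded error.

\begin{lemma}
\label{Lstat}
In a binary model with $r_j\le C_0/j$, and for any real numbers $u_j$,
\[
\E\Big|\sum_{j=2}^nu_j(K_j-K_{j-1})-\sum_{j=2}^nu_jG_j\Big|\le C\Big(|u_n|+\sum_{j=2}^{n-1}|u_{j+1}-u_j|\Big),
\]
where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
By summation by parts, it suffices to bound $\E|K_m-\sum_{j\le m}G_j|$ uniformly in $m\le n$.
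Let $K'_m$ be the number of mutations with a carrier in $[m]$.
A mutation at level $j$ has such a carrier with probability at most $m/j$.
By (\ref{Edesc}), it has none with probability at most $\E e^{-ms_{j,n}/n}\le2j/m$.
Therefore
\[
\E\Big|K'_m-\sum_{j\le m}G_j\Big|\le\sum_{j\le m}\frac{2jr_j}m+\sum_{j>m}\frac{mr_j}j\le C .
\]
Clearly $K_m\le K'_m+1$.
Conversely, each mutation counted by $K'_m$ defines its own allele in $[m]$, unless a later mutation falls on the lineage of its smallest carrier.
The expected number of these exceptions is at most $\sum_j\sum_{i\ge j}2r_jr_i/i\le C$.
\end{proof}

\subsection{The dichotomy}

\emph{Proof of Theorem \ref{Tdich}.}
Constants may now depend on both models, which are distinguished by superscripts.
Assume first that $\kappa_2>0$.
For either model, $Y_n$ converges almost surely to a variable $y$ with law $\La$, and $Y_n=0$ for all $n$ when $y=0$.
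Proposition \ref{Pcomp} with $\eta=\kappa$ and $\eps=0$ gives
\begin{equation}
\label{Etail}
\limsup_n\|\mu_n^{(m)}-\rho_n\|\le C\int_{(0,1]}\big(1\wedge(my)^{-1/2}\big)\La(dy)\longrightarrow0\quad\text{as }m\to\infty .
\end{equation}
We can realize $\mu_n$ and $\mu_n^{(m)}$ with the same tree and mutations until the first time that there are $k\le m$ lineages.
The remaining mutations, which we call \emph{old}, are given by conditionally independent data on these $k$ lineages, with law $\mu_k$ or $\rho_k$.

Put
\[
u_j=j(r_j^1-r_j^2),\qquad v_n=\sum_{j=2}^nu_j^2/j .
\]
The sequence $(u_j)$ has bounded variation, since each $jr_j^i$ is a product of bounded monotone sequences.
Also $|u_j|\asymp|\gamma_j^1/\theta_1-\gamma_j^2/\theta_2|/j^2$, and $\gamma_j=\psi(q)+O(j)$ for $j\le q\le j+1$.
Hence $v_\infty<\infty$ if and only if $I<\infty$.

\smallskip
\emph{Part (i).}
If $I<\infty$, then $\kappa_1/\theta_1=\kappa_2/\theta_2$, so indeed $\kappa_2>0$.
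Let $\MM_{n,x}$ consist of the mutations in $\MM_n$ with at most $xn$ carriers.
We show that
\begin{equation}
\label{Erare}
\lim_{x\to0}\limsup_n\dtv(\MM^1_{n,x},\MM^2_{n,x})=0 .
\end{equation}
Fix $m$.
The infinite coalescent comes down from infinity.
So, for all large $n$, the first time at which the sample $[n]$ has at most $m$ lineages equals the corresponding time for $\N$, and the blocks at that time have positive frequencies.
Old mutations are carried by unions of these blocks.
Thus the laws of $\MM_{n,x}$ under $\mu_n$ and $\mu_n^{(m)}$ are at a distance that vanishes when $n\to\infty$ and then $x\to0$.

Next, construct $\rho^1_n$ and $\rho^2_n$ from the same splits.
By (\ref{EKL}) and Pinsker's inequality, their mutations at levels above $m$ can be made to agree except with probability $C(v_\infty-v_m)^{1/2}$.
The other mutations are carried by unions of the $m$ families founded at level $m$.
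By (\ref{Edesc}), one of these families has size at most $xn$ with probability at most $2m^2x$.
Combining these estimates with (\ref{Etail}) and letting $m\to\infty$ proves (\ref{Erare}).

We also claim that
\begin{equation}
\label{Enonsing}
\lim_n\dtv(\mu^1_n,\mu^2_n)<1,
\end{equation}
where the limit exists by consistency.
Otherwise there are events $E_n$ with $\mu_n^1(E_n)\to0$ and $\mu_n^2(E_n^c)\to0$.
Because $\kappa>0$, every binary history has positive probability in the true model.
So $\rho_k\ll\mu_k$, on a countable space, for each of the finitely many $k\le m$.
The description by old mutations then shows that $\mu_n(E_n)\to0$ implies $\mu_n^{(m)}(E_n)\to0$, for each fixed $m$.
By (\ref{Etail}), $\rho_n^1(E_n)\to0$, and likewise $\rho_n^2(E_n^c)\to0$.
This is impossible, since $\KL(\rho^1_n\,\|\,\rho^2_n)\le Cv_\infty$ by (\ref{EKL}).

Let $\MM_{\infty,x}$ consist of the mutations with frequency at most $x$.
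Choose $1=x_0>x_1>\cdots\downarrow0$ such that, almost surely, no mutation in either model has frequency $x_j$ for any $j\ge1$.
For fixed $l$ and $j$, the traces of $\MM_{n,x_j}$ and $\MM_{\infty,x_j}$ on $[l]$ agree for all large $n$, almost surely.
Thus
\[
\dtv(\MM^1_{\infty,x_j},\MM^2_{\infty,x_j})\le\limsup_n\dtv(\MM^1_{n,x_j},\MM^2_{n,x_j}).
\]
This is less than $1$ for $j=0$ by (\ref{Enonsing}), and it tends to $0$ as $j\to\infty$ by (\ref{Erare}).

Goldstein's maximal coupling theorem \cite{goldstein} states that two random sequences $(X_i)$ and $(X_i')$ in a standard Borel space can be coupled so that, for every $j$,
\[
\P(X_i=X_i'\text{ for all }i\ge j)=1-\dtv\big((X_i)_{i\ge j},(X'_i)_{i\ge j}\big).
\]
Apply it to the sequences $(\MM^1_{\infty,x_i})$ and $(\MM^2_{\infty,x_i})$, in which each term determines the later ones.
Almost surely the two agree from some index on, and with positive probability they agree from index $0$.
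Only finitely many mutations have frequency above $x_j$, so (i) follows.

\smallskip
\emph{Part (ii).}
Suppose first that $\kappa_2>0$, so that $v_n\to\infty$.
Consider the following function of the allelic partition:
\[
W_n=\frac1{v_n}\sum_{j=2}^nu_j\big(K_j-K_{j-1}-r_j^2\big),
\]
where $r_j^2$ refers to the second model.
In either binary model, $\sum_{j\le n}u_jG_j$ has variance at most $Cv_n$, and its two means differ by $v_n$.
By Lemma \ref{Lstat}, $W_n\to1$ in probability under $\rho^1_n$, and $W_n\to0$ in probability under $\rho_n^2$.

Adding or deleting a mutation changes $W_n$ by at most $C/v_n$, by summation by parts.
For fixed $m$, the number of old mutations is tight in $n$.
So (\ref{Etail}) shows that the same limits hold under $\mu_n^1$ and $\mu_n^2$.
Along a subsequence both limits hold almost surely, and this gives singularity.
In any coupling, $\sup_n|K^1_n-K_n^2|<\infty$ would force $W_n^1-W_n^2\to0$, so that event has probability zero.

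The same argument with $u_j\equiv1$ shows that $K_n/\log n\to\theta/\kappa$ in probability whenever $\kappa>0$.
It remains to treat $\kappa_2=0$, and for this it is enough to prove that $K^2_n/\log n\to\infty$ in probability.

Recall that $K_n$ is the total number of removals when each lineage, including the last one, is removed at its first mutation back in time.
Add extra mergers of pairs at rate $\kappa'>0$.
By consistency of the mechanism, an extra merger can be realized by ceasing to follow one of the two lineages.
The new process can therefore be run on a subset of the lineages of the old one, and it makes no more removals.
Its number of removals is asymptotic to $(\theta_2/\kappa')\log n$ in probability.
Now let $\kappa'\to0$.
\qed

\medskip
\noindent
\emph{Proof of Corollary \ref{Cdich}.}
In (a) we have $I=0$.
In (b), finiteness of $I$ requires $\kappa/\theta=1/\theta'$.
In that case, with $F(x)=\La((0,x])$,
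\[
\frac{\psi(q)}{q^2}-\frac\kappa2\asymp\int_{(0,1]}\Big(1\wedge\frac1{qy}\Big)\La(dy)=\int_1^\infty F(z/q)\,\frac{dz}{z^2}.
\]
The right side is at least $F(1/q)$.
By Minkowski's inequality, it is square integrable for $dq/q$ on $[1,\infty)$ as soon as $F(1/q)$ is.
\qed

\subsection{The uniform bounds}

Consider a generation model with step $h$, and put $t=\theta h/2$.
In the continuous-time model with the same mechanism, insert void events so that events occur at total rate $1/h$.
Between two events, $b$ lineages receive a geometric number of mutations with mean $bt$, where the generation model has a Poisson number with the same mean.
These can be matched except with probability $2(bt)^2$.
The expected sum of $h\gamma_b$ over all generations is $n-1$.
Hence the two laws of $\MM_n$ are within distance
\begin{equation}
\label{Edisc}
Cnh\max_{2\le b\le n}b^2/\gamma_b .
\end{equation}

The lower bound has two parts.
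The first uses the singletons to detect the error $a_{n-2}$.
For the Wright--Fisher model, Melfi and Viswanath \cite{mv2} found that two effects of opposite sign act on the singletons.
Step 3 below shows in general which of the two prevails.

\begin{lemma}
\label{Lsingle}
Suppose that a generation model satisfies $(S_\eps)$ and (\ref{ET}), that $nh\le1\wedge\theta^{-1}$, and that $n=3$ or $a_{n-2}\le1/2$.
Then $\tau_n\ge c\,a_{n-2}-C(n\eps+h)$.
\end{lemma}

\begin{proof}
Put $\omega=a_{n-2}+n\eps$, so that $nh\le C\omega$.

\smallskip
\emph{Step 1: a recursion for factorial moments.}
Let $X_b$ be the number of singleton blocks of $\Al_b$.
Let $\hat f_j(b)=\E(X_b)_j$, and let $f_j(b)$ be the same moment under the Ewens law.
Then $f_j(b)=F_j(b,b)$, where for integers $0\le s\le k$
\[
F_j(s,k)=\theta^j\frac{(s)_j}{(k-1+\theta)_j}\,\mathbf 1_{\{s\ge j\}}\in[0,(1\vee\theta)^j].
\]
For arrays $g=(g_j(b))$ define
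\[
(\mathsf Pg)_j(b)=\E\Big[\frac{(B_1)_j}{(k)_j}\,g_j(k)\Big],\qquad
(\mathsf L_sg)_j(b)=\sum_{i=0}^j\binom ji\E\big[(M)_i\,g_{j-i}(b-M)\big].
\]
In the first formula, $B_1$ and $k$ refer to the partition of $b$ lineages in one generation, and the ratio is $0$ if $B_1<j$.
In the second, $M$ is binomial $(b,1-e^{-s})$.
An individual is a singleton if it has just mutated, or else if its parent is a singleton among the parents of the unmutated individuals and has no other such child.
Hence $\hat f=\mathsf L_t\mathsf P\hat f$.
The operators $\mathsf L_s$ form a semigroup with generator
\[
(\mathsf Ag)_j(b)=b\,[\,g_j(b-1)-g_j(b)+jg_{j-1}(b-1)\,].
\]

Let $\phi_j(\pi)=F_j(B_1,k)-F_j(b,b)$, and let $\phi_j^0$ be its value at a single binary merger.
The first step equation for Kingman's coalescent is $\binom b2\phi_j^0+\frac\theta2(\mathsf Af)_j(b)=0$.
Therefore
\[
\mathsf Pf=f-t\mathsf Af+hE,\qquad E_j(b)=\int(\phi_j-H\phi_j^0)\,dQ_b,
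\]
where $E_0=0$, and $E_j(b)=0$ for $b\le2$.
The difference $d=\hat f-f$ vanishes for $j=0$ and for $b\le1$, and satisfies
\begin{equation}
\label{Eres}
d=\mathsf L_t\mathsf Pd+z,\qquad z=h\mathsf L_tE-\int_0^ts\,\mathsf L_s\mathsf A^2f\,ds .
\end{equation}

\smallskip
\emph{Step 2: an upper bound on $z$.}
For $j\ge1$,
\begin{equation}
\label{Etaylor}
|\phi^0_j|\le\frac{C^j}b,\qquad|\phi_j-R\phi_j^0|\le C^j\Big(\frac Tb+\frac{R(R-1)}{b^2}\Big).
\end{equation}
To see this, suppose first that $j\le b/4$.
On $[b/2,b]^2$, the rational function defining $F_j$ has first derivatives bounded by $C^j/b$ and second derivatives bounded by $C^j/b^2$.
This gives the first inequality.
If $R\le b/4$, the second follows from Taylor's formula along the line $R\mapsto(b-2R,b-R)$, since $0\le B_1-(b-2R)=R-B\le T$.
If $R>b/4$, then $R\ge2$, the left side is at most $C^j$, and $R(R-1)/b^2\ge c$.
Finally, if $j>b/4$, powers of $b$ can be absorbed into $C^j$, and the left side of the second inequality vanishes when $R=1$.

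We have $\int T\,dQ_b\le b^2a_{b-2}$ and $\int(H-R)\,dQ_b=\binom b2\delta_b$.
So (\ref{Etaylor}), (\ref{ERR}) and (\ref{Edouble}) yield $|E_j(b)|\le C^jb\,\omega$.
Also $|(\mathsf A^2f)_j(b)|\le C^jb^2$, and $\E(M)_i\le(bt)^i\le1$ for $s\le t$.
Hence
\begin{equation}
\label{Ezup}
|z_j(b)|\le C^jhb\,\omega .
\end{equation}

\smallskip
\emph{Step 3: a lower bound on $z_1$.}
Let $b\ge3$ and $u=\theta-1$.
Since $B_1=k-B$, a direct computation gives
\begin{equation}
\label{Enum}
\phi_1-H\phi_1^0=\theta\,\frac{(b+2u)\Phi+u(b-1+u)(H-R)+u(1+u)(H-B)}{(b-1+u)(b+u)(k+u)},
\end{equation}
where $\Phi=Hk-B(b-1)$.
Expanding over blocks,
\[
\Phi=\Big(1+\frac{k-1}3\Big)(H-R)+\Omega .
\]
Here $\Omega$ is the sum, over unordered pairs of distinct blocks with sizes $r$ and $r'$, of
\[
v(r)+v(r')-r'\mathbf 1_{\{r\ge2\}}-r\mathbf 1_{\{r'\ge2\}},\qquad v(r)=\binom r2-\frac13\binom{r-1}2 .
\]
The values $v(1),\ldots,v(5)$ are $0,1,8/3,5,8$, and $v(r)-r\ge1$ for $r\ge4$.
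So the summand is negative only when $r,r'\in\{2,3\}$, and
\[
\Omega\ge\Big(\frac53V_{3,1}-V_{2,2}\Big)+\Big(4V_{4,1}-\frac43V_{2,3}\Big)+\Big(7V_{5,1}-\frac13V_{3,3}\Big).
\]
The three ratios of factorials in $(S_\eps)$ are $3/2$, $2$ and $10/3$.
It follows that
\[
\int\frac{\Omega}{k+u}\,dQ_b\ge-C\eps b^3 .
\]
Apart from the term $(b+2u)\Omega$, the numerator in (\ref{Enum}) is at least $c\,bk(H-R)$.
This is clear for $u\ge0$.
For $-1<u<0$, the inequality $H-B\le2(H-R)$ bounds it below by
\[
(H-R)\Big[\frac{(b+2u)(k-1)}3+(1+u)(b+3u)\Big]\ge(H-R)\Big[\frac{b(k-1)}9+\theta^2b\Big].
\]
With (\ref{Ebasic}) we obtain $E_1(b)\ge c\,b\,a_{b-2}-C\eps b^2$.

Next, $(\mathsf Af)_0=0$ and $(\mathsf Af)_1(b)=b+O(1)$, so that $|(\mathsf A^2f)_1(b)|\le Cb$.
Since $\P(M=0)\ge1/2$ in $\mathsf L_t$, (\ref{Eres}) gives
\begin{equation}
\label{Ezlow}
z_1(b)\ge c\,hb\,a_{b-2}-Chb(n\eps+h),\qquad2\le b\le n .
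\end{equation}

\smallskip
\emph{Step 4: a maximum principle.}
For $g$ vanishing on $\{0,1\}$, put $\mathsf Jg(b)=\E[(B_1/k)g(k)]$, where now $B_1$ and $k$ refer to the partition of the $b-M$ unmutated lineages in one generation.
Our hypothesis implies $\int B\,dQ_b\ge b^2/9$.
Indeed, the integral is at least $1$, and at least $\binom b2(1-a_{b-2})$.
Considering the event $M=0$, we see that $\mathsf J$ has total mass at most $1-hb/18$ at $b\ge2$.
Evaluating $g$ at its maximum, we conclude that for $x\ge0$,
\begin{equation}
\label{Emax}
g\le\mathsf Jg+xhb\ \text{ on }\{2,\ldots,n\}\quad\Longrightarrow\quad\max g\le18x .
\end{equation}

Let $A_j=\max_b|d_j(b)|$.
By (\ref{Eres}) and (\ref{Ezup}),
\[
|d_j|\le\mathsf J|d_j|+bt\sum_{i=1}^{j}\binom jiA_{j-i}+C^jhb\,\omega .
\]
So (\ref{Emax}) and induction on $j$ give $A_j\le j!\,C^j\omega$.

Next, $d_1=\mathsf Jd_1+z_1$.
Let $g(b)=(b-2)_+$.
Since $(B_1/k)g(k)\ge B_1-2$, for $b\ge3$ we have
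\[
g-\mathsf Jg\le\E(b-B_1)\le bt+hb(b-1)\le Chb(b-2),
\]
while $g-\mathsf Jg=0$ at $b=2$.
By concavity, $a_{b-2}\ge a_{n-2}\,g(b)/(n-2)$.
In view of (\ref{Ezlow}), for small enough $c$ the function $c\,a_{n-2}\,g/(n-2)-d_1$ satisfies the hypothesis of (\ref{Emax}) with $x=C(n\eps+h)$.
Hence
\[
d_1(n)\ge c\,a_{n-2}-C(n\eps+h).
\]

Finally, for $0<\zeta<1$, the statistic $(1-\zeta)^{X_n}=\sum_j(-\zeta)^j(X_n)_j/j!$ takes values in $[0,1]$.
Therefore
\[
\tau_n\ge\zeta d_1(n)-\omega\sum_{j\ge2}(C\zeta)^j .
\]
A sufficiently small fixed $\zeta$ proves the lemma.
\end{proof}

The second part detects the accumulation of small errors over many levels.

\begin{lemma}
\label{Llong}
If $a_{n-2}\le1/2$, then the law of $\Al_n$ in the binary model is at distance at least $cD_n-Ca_{n-2}-CD_n^2$ from the Ewens law.
\end{lemma}

\begin{proof}
Expectations are taken under Kingman's coalescent.
Let $L$ be the likelihood ratio of $(G_2,\ldots,G_n)$ in the binary model.
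Given these variables, the two models coincide.
We have $\log L=W-\mathcal K$, where
\[
W=\sum_{j=2}^nu_j(G_j-\E G_j),\qquad u_j=-\log\Big(1-\delta_j\frac{j-1}{j-1+\theta}\Big),\qquad\mathcal K=-\E\log L .
\]
The sequence $(u_j)$ is nondecreasing, and $u_j\asymp a_{j-2}$.
By (\ref{EKL}), $\mathcal K\le CD_n^2$.
Since $L-1-\log L$ is nonnegative with mean $\mathcal K$, it follows that $\E|L-1-W|\le2\mathcal K$.

Moreover $\E W^2\asymp D_n^2$, and $\E W^4\le CD_n^4+C\sum_ju_j^4/j\le CD_n^4$ by (\ref{Ebasic}).
H\"older's inequality gives $\E|W|\ge cD_n$.
By Lemma \ref{Lstat}, there is a function $\tilde W$ of $\Al_n$ with $\E|W-\tilde W|\le Ca_{n-2}$.
Twice the distance in question equals
\[
\E\big|\E[L-1\mid\Al_n]\big|\ge\E|W|-2\E|W-\tilde W|-2\mathcal K,
\]
and the lemma follows.
\end{proof}

\noindent
\emph{Proof of Theorems \ref{Tunif} and \ref{Tcann}.}
We show that every generation model satisfying $(S_\eps)$ and (\ref{ET}) obeys
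\begin{equation}
\label{Emaster}
c(D_n\wedge1)-C(n\eps+h)\le\tau_n\le\bar\tau_n\le C(D_n+n\eps).
\end{equation}
Suppose first that $D_n\le c_0$ and $n\eps\le c_0$, for a small constant $c_0$.
By (\ref{Ebasic}) and (\ref{ET}), $\delta_n\le a_{n-2}\le1/2$, and $nh\le C(a_{n-2}+n\eps)$ is small.
By (\ref{Edisc}) and Proposition \ref{Pcomp}, the law of $\MM_n$ is within $C(a_{n-2}+n\eps)$ of $\rho_n$.
By (\ref{EKL}) and Pinsker's inequality, $\rho_n$ is within $CD_n$ of the Kingman law.
This proves the upper bound, which is trivial in the remaining cases.

Under the same assumptions, Lemmas \ref{Llong} and \ref{Lsingle} give
\[
\tau_n\ge cD_n-CD_n^2-C(a_{n-2}+n\eps),\qquad\tau_n\ge c\,a_{n-2}-C(n\eps+h).
\]
Add a large multiple of the second inequality to the first.
For $c_0$ small enough, this gives the lower bound in (\ref{Emaster}).

For the lower bound in general we may assume that $n\eps+h$ is small, since otherwise it is trivial.
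Let $D_n>c_0$, and note that $\tau_m$ is nondecreasing in $m$.
If $D_3\le c_0$, then (\ref{Ebasic}) provides $m<n$ with $c_0/3\le D_m\le c_0$, and the case already proved applies to $m$.
If $D_3=a_1>c_0$, apply Lemma \ref{Lsingle} with $n=3$.
This proves (\ref{Emaster}).

Theorem \ref{Tcann} follows from Lemma \ref{Lswitch} when $n\le N/2$, and is trivial when $n>N/2$.

Consider now a $\Xi$-coalescent.
If $a_1=0$, it is Kingman's coalescent and there is nothing to prove.
Otherwise, for fixed $n$ and all small $h$, its mechanism defines a generation model that satisfies $(S_0)$ and (\ref{ET}).
Apply (\ref{Emaster}) and let $h\to0$, using (\ref{Edisc}).
This gives the first assertion of Theorem \ref{Tunif}.
The second is trivial if $a_{n-2}>1/2$.
Otherwise it follows from Proposition \ref{Pcomp} with $\eta=1/2$, because the two coalescents have the same $\rho_n$.
\qed

\end{document}
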